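# Aligned Interference Halving and the Degrees of Freedom of the $K$ User Interference Channel with Distributed Instantaneous Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$ user Gaussian interference channel has $K/2$ degrees of freedom (DoF), and conventional relays cannot increase this number. Instantaneous relays can, but when they are separate single antenna nodes, known schemes need on the order of $K^2$ of them to gain a constant fraction of $K$. We show that on the order of $K$ relays are necessary and sufficient. For almost all constant channels, $L$ memoryless, non-cooperating instantaneous relays achieve at least
$$K-\frac K2\,2^{-L/(K-1)}$$
DoF. Thus every $K-1$ relays halve the guaranteed gap to the interference-free value $K$. We also prove the outer bound $(K+L)/2$ for arbitrary relay operations, and for $L<K$ we achieve it to within $L(L-1)/(2(K+L-1))$. Each relay is therefore worth asymptotically half a DoF when $L=o(K)$. For every $K$ and $L$, the DoF gain from relaying is determined to within a factor of two.

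## 1. Introduction

Interference alignment gives each user of a fully connected interference channel half of its interference-free DoF [3], [4]. Relays that act with a delay cannot recover any of the other half [5]. This paper asks how much of it can be recovered by relays that act without delay, and how many are needed.

### *From One Instantaneous Relay to Many*

The output of an instantaneous relay may depend on the symbol it is currently receiving [6]. Lee and Jafar [1] showed that one such relay raises the DoF of the two user channel from $1$ to at least $3/2$; see also [2]. Their motivating example is a two-hop network in which most relays forward blindly and create an effective direct channel, while a few intelligent relays manage the interference. They asked whether $3/2$ is optimal and what happens with several relays. In their example, the second question asks how many relays must be made intelligent.

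For two users, Liu, Tuninetti and Chung [7] proved that $3/2$ is optimal among memoryless linear relay strategies. They listed more users and distributed relays as open directions.

### *The Quadratic Cost of Neutralization*

There are $K(K-1)$ cross links, and an amplify-and-forward relay has one adjustable gain. Accordingly, $K(K-1)$ relays can neutralize all interference [8]. For $d>1/2$ DoF per user, the equation count for linear beamforming in [8] calls for $K(K-1)(2d-1)^2$ relays.

Asymptotic alignment has been combined with instantaneous relays in [9] and with reflecting surfaces in [10]. Even for one relay with $L$ jointly processed antennas, the inner bound of [9, Theorem 1] exceeds $K/2$ only when $L>K/2$. That paper reports a considerable further loss for separate antennas. To our knowledge, no published scheme gains a constant fraction of $K$ with $o(K^2)$ separate relays.

Without direct links the situation is different. Aligned neutralization [11] and aligned network diagonalization [12] achieve $K$ DoF with $K$ relays. These schemes make the relayed paths cancel one another. They do not cancel a path that bypasses the relays.

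### *Contribution*

We show that a linear number of relays recovers almost all the DoF even when direct links are present. For example, $K-1$, $2(K-1)$ and $3(K-1)$ relays give every user $3/4$, $7/8$ and $15/16$ DoF. Two constructions are used.

- In *aligned interference halving*, a group of $K-1$ relays reproduces the cross channel between two halves of the signal space. The destinations then see interference only from the sum of the two halves. The step can be repeated with further groups.
- For a smaller group, the channel states are placed on a polynomial curve that passes many times through channels which the group can neutralize completely. The nodes reach those channels by interpolation.

Several ingredients come from earlier work. Pairing channel states is the idea behind ergodic alignment [13] and ergodic neutralization [14], [15]. Letting relays substitute new values for channel gains inside monomials is the idea of [12]. Our use of interpolation resembles Lagrange coded computing [16]. We reach constant channels through the rational dimensions of [4] and a linear analogue of the tiling arguments of [17]. The outer bound uses a conditionally independent copy, as in [18].

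Section 2 gives the model and Section 3 an example. Section 4 states the main theorem and gives both constructions over parallel channel states. Section 5 implements them on a constant channel. Section 6 proves the outer bound, and Section 7 concludes.

## 2. System model

There are $K\ge2$ sources, $K$ destinations and $L\geq 1$ relays, each with one antenna. Source $i$ has an independent message $W^{[i]}$ for destination $i$. In each channel use,
$$
\mathbf y^{[R]}=F\mathbf x+\mathbf n^{[R]},\qquad 
\mathbf y=H\mathbf x+G\mathbf x^{[R]}+\mathbf n. \tag{1}
$$
Here $H=(h_{ij})$, $G=(g_{ir})$ and $F=(f_{rj})$ have sizes $K\times K$, $K\times L$ and $L\times K$. The gains are real, constant and known to all nodes. The noises are i.i.d. $\mathcal N(0,1)$, and each source and relay has average power at most $P$. As in the two-hop example of [1], the relays hear only the sources.

The output of relay $r$ may depend on its own past and current observations. The relay is *memoryless* if it uses only the current one.

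With $C_\Sigma(P)$ the sum capacity, the sum DoF $d_\Sigma$ is the limit of $C_\Sigma(P)/(\frac12\log P)$. Our inner bounds hold for the lower limit and our outer bounds for the upper limit. "Almost all" refers to Lebesgue measure on the $\nu=K^2+2KL$ gains.

## 3. Proposed scheme

We begin with $K=3$ and $L=2$. Suppose for now that four parallel channel states, indexed by $(a,b)\in\{0,1\}^2$, are available. They have the same cross gains $h_{ij}$, $i\ne j$, and unrelated direct gains $h_{ii}$. The relay gains in state $(a,b)$ are $(G^b,F^b)$, where
$$
(G^0F^1)_{ij}=(G^1F^0)_{ij}=h_{ij}\qquad(i\ne j). \tag{2}
$$
Condition (2) relates different states. Lemma 2 will show that it places no algebraic constraint on any single state. This is what allows a constant channel to imitate the four states.

### 3.1 Transmission scheme at the sources

Source $j$ has three symbols $s^{[j]}_1,s^{[j]}_2,s^{[j]}_3$. It sends
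$$
x_j(0,0)=s_1^{[j]},\quad x_j(0,1)=s_3^{[j]}-s_1^{[j]},\quad
x_j(1,0)=s_2^{[j]},\quad x_j(1,1)=s_3^{[j]}-s_2^{[j]}.
$$

### 3.2 Relaying strategy

Each relay transmits in state $(a,b)$ what it receives in state $(a,1-b)$. By (2), the relayed path from source $j$ to destination $i\ne j$ has gain $h_{ij}$.

### 3.3 Decoding at the destinations

The interference at destination $i$ in state $(a,b)$ is
$$
\sum_{j\ne i}h_{ij}\big(x_j(a,b)+x_j(a,1-b)\big)=\sum_{j\ne i}h_{ij}s_3^{[j]}.
$$
It is the same in all four states, so differences give three interference-free equations. These determine the three desired symbols, by Lemma 1 below. Each user obtains $3/4$ DoF.

## 4. Achievable DoF with distributed relays

Our main result is the following.

**Theorem 1.** *Write $L=c(K-1)+\ell$ with integers $c\ge0$ and $0\le\ell\le K-1$. For almost all channels, memoryless instantaneous relays allow every user to achieve*
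$$
1-\frac{1}{2^{c+1}}\cdot\frac{K-1}{K-1+\ell} \tag{3}
$$
*DoF simultaneously. In particular, $d_\Sigma\ge K-\frac K2\,2^{-L/(K-1)}$.*

The last claim follows from (3) because $1+u\ge2^u$ on $[0,1]$. This section gives the algebraic part of the proof, and Section 5 completes it.

### 4.1 Designs over generic states

Let $\mathbb K$ be a field of characteristic zero, which we may enlarge by adjoining indeterminates. A *state* gives a value in $\mathbb K$ to each gain. It is *generic* if these values are algebraically independent over $\mathbb Q$. Different states may be algebraically related. We leave the direct gains $h_{ii}$ unspecified until Lemma 1.

Given $N$ states, let $\mathbf H_{ij},\mathbf G_{ir},\mathbf F_{rj}$ be the $N\times N$ diagonal matrices that list the values of each gain. If relay $r$ applies $\mathbf A_r\in\mathbb K^{N\times N}$ to its observations, the effective channel from source $j$ to destination $i$ is
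$$
\mathbf E_{ij}=\mathbf H_{ij}+\sum_r\mathbf G_{ir}\mathbf A_r\mathbf F_{rj}.
$$

An *$(N,m)$ design* consists of $N$ generic states, relay matrices $\mathbf A_r$, and $m$-dimensional subspaces $\mathcal U,\mathcal V\subset\mathbb K^N$ such that:

- **(D1)** $\mathbf u^T\mathbf E_{ij}\mathbf v=0$ for all $i\ne j$, $\mathbf u\in\mathcal U$ and $\mathbf v\in\mathcal V$.
- **(D2)** There is a set $S$ of $m$ coordinates onto which both $\mathcal U$ and $\mathcal V$ project bijectively.

**Lemma 1.** *In a design, take the direct gains $h_{ii}(p)$ of the states $p=1,\dots,N$ to be new indeterminates. The states remain generic, and there are matrices $\mathbf V\in\mathbb K^{N\times m}$ and $\mathbf B_i\in\mathbb K^{m\times N}$ with*
$$
\mathbf B_i\mathbf E_{ii}\mathbf V=\mathbf I,\qquad \mathbf B_i\mathbf E_{ij}\mathbf V=\mathbf 0\quad(i\ne j). \tag{4}
$$

*Proof.* Choose basis matrices $\mathbf U,\mathbf V$ of $\mathcal U,\mathcal V$ whose rows in $S$ form the identity. View $\det(\mathbf U^T\mathbf E_{ii}\mathbf V)$ as a polynomial in the $h_{ii}(p)$. Its part of degree $m$ is $\det(\mathbf U^T\mathbf H_{ii}\mathbf V)$. By the Cauchy–Binet formula, this contains $\prod_{p\in S}h_{ii}(p)$ with coefficient one. Hence we may take $\mathbf B_i=(\mathbf U^T\mathbf E_{ii}\mathbf V)^{-1}\mathbf U^T$. ∎

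We call $1-m/N$ the *loss* of the design.

### 4.2 Halving the loss with $K-1$ relays

**Lemma 2.** *Let $h_{ij}\in\mathbb K$, $i\ne j$, be algebraically independent over $\mathbb Q$. Let $G^0$ and $F^0$ be matrices of new indeterminates, of sizes $K\times(K-1)$ and $(K-1)\times K$. Then (2) has a unique solution $(G^1,F^1)$, and its entries are algebraically independent over $\mathbb K$.*

*Proof.* The equations for column $j$ of $F^1$ form a square linear system. Its matrix is $G^0$ with row $j$ deleted, which is invertible. So $F^1$ is uniquely determined.

Each maximal minor of $F^1$ is a rational function of $(G^0,h)$ over $\mathbb Q$, and this function is not zero. Indeed, take real matrices $G,F$ with all maximal minors nonzero and specialize $G^0=G$ and $h_{ij}=(GF)_{ij}$. The solution is then $F^1=F$. Since the entries of $(G^0,h)$ are algebraically independent, all maximal minors of $F^1$ are nonzero.

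We can therefore solve the same equations for each row of $G^0$ in terms of $F^1$ and $h$. Thus $\mathbb K(F^1)=\mathbb K(G^0)$. By transposition, $G^1$ is uniquely determined and $\mathbb K(G^1)=\mathbb K(F^0)$. The $2K(K-1)$ entries of $(G^1,F^1)$ generate a field of transcendence degree $2K(K-1)$ over $\mathbb K$, so they are independent. ∎

**Lemma 3.** *An $(N,m)$ design yields a $(2N,N+m)$ design with $K-1$ more relays. The loss is halved.*

*Proof.* Replace each state $p$ by two states $(p,0)$ and $(p,1)$. Both keep all the gains of $p$. In state $(p,b)$, the new relays have the gains $(G^b,F^b)$ that Lemma 2 gives for the cross gains of $p$. Every new state is generic.

Let $\mathbf J$ be the $2\times2$ all-ones matrix. An old relay uses $\mathbf A_r\otimes\mathbf J$. A new relay uses $\mathbf I_N\otimes(\mathbf J-\mathbf I_2)$, which exchanges the two states of each pair. By (2), for $i\ne j$ the new effective channel is
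$$
\mathbf H_{ij}\otimes\mathbf I_2+\Big(\sum_{r\text{ old}}\mathbf G_{ir}\mathbf A_r\mathbf F_{rj}\Big)\otimes\mathbf J+\mathbf H_{ij}\otimes(\mathbf J-\mathbf I_2)=\mathbf E_{ij}\otimes\mathbf J.
$$

Put $\mathcal V'=\{(\mathbf v^0,\mathbf v^1):\mathbf v^0+\mathbf v^1\in\mathcal V\}$ and define $\mathcal U'$ in the same way. Both have dimension $N+m$. The bilinear form of $\mathbf E_{ij}\otimes\mathbf J$ is $(\mathbf u^0+\mathbf u^1)^T\mathbf E_{ij}(\mathbf v^0+\mathbf v^1)$, so (D1) holds. Property (D2) holds with the coordinates $(p,0)$ for $p\in S$, together with all coordinates $(p,1)$. ∎

### 4.3 Smaller groups of relays

**Lemma 4.** *For $0\le\ell\le K-1$ there is a design with $\ell$ relays and loss $\dfrac{K-1}{2(K-1+\ell)}$.*

For $\ell=0$, take two states with equal cross gains, $\mathcal V=\mathrm{span}(1,1)$ and $\mathcal U=\mathrm{span}(1,-1)$. This is ergodic alignment [13].

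For $\ell\ge1$ we first construct a curve of channels. A *link* means one of the $K(K-1)+2K\ell$ gains $h_{ij}$ $(i\ne j)$, $g_{ir}$, $f_{rj}$.

**Lemma 5.** *Let $1\le\ell\le K-1$. There are positive integers $m,e$ with $m/e=1+2\ell/(K-1)$ for which the following holds. Over some field of characteristic zero, there are a polynomial $z(t)$ of degree at most $e$ for each link $z$, and scalars $a_r(\sigma)$, such that the values $z(0)$ are algebraically independent over $\mathbb Q$ and*
$$
h_{ij}(\sigma)+\sum_{r=1}^{\ell}a_r(\sigma)g_{ir}(\sigma)f_{rj}(\sigma)=0\qquad(i\ne j,\ \ \sigma=1,\dots,m). \tag{5}
$$

*Proof.* We assign each equation in (5) to a link whose value at $\sigma$ will be used to solve it. The assignment gives every link the same load.

*Step 1: assignment.* A *schedule* is a list $(r_1,i_1),\dots,(r_\ell,i_\ell)$ in which the $r_l$ are all the relays and the $i_l$ are distinct users. Relay $r_l$ and user $i_l$ have level $l$, and all other users have level $\ell+1$. Write $\lambda(\cdot)$ for the level. To each pair $i\ne j$ the schedule assigns the link
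$$
\begin{cases}
f_{r_{\lambda(i)}\,j}&\text{if }\lambda(i)<\lambda(j),\\
g_{i\,r_{\lambda(j)}}&\text{if }\lambda(j)<\lambda(i),\\
h_{ij}&\text{if }\lambda(i)=\lambda(j)=\ell+1.
\end{cases}
$$
These $K(K-1)$ links are distinct. A link between a user and a relay is assigned exactly when the user has the higher level.

There are $m_0=\ell!\,K!/(K-\ell)!$ schedules. Each assigns $\sum_{l=1}^\ell(K-l)$ links of type $f$, equally many of type $g$, and $(K-\ell)(K-\ell-1)$ of type $h$. By symmetry, each link of type $f$ or $g$ is assigned in $e$ schedules and each link of type $h$ in $e'$ schedules, where
$$
e=m_0\frac{2K-\ell-1}{2K},\qquad e'=m_0\frac{(K-\ell)(K-\ell-1)}{K(K-1)}\le m_0\frac{K-\ell}{K}\le e.
$$

Associate the schedules with the points $\sigma=1,\dots,m_0$. Add $e-e'$ *idle* points, at which exactly the links $h_{ij}$ are assigned. There are now $m=m_0+e-e'$ points, and each link $z$ is assigned on a set $T_z$ of exactly $e$ points. Counting assignments in two ways gives
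$$mK(K-1)=e\big(K(K-1)+2K\ell\big),$$
which is the required ratio.

*Step 2: unknowns.* Take an indeterminate $\theta_z$ for each link and one more indeterminate $\omega$. We work in the power series ring $\mathbb Q(\theta)[[\omega]]$. For each $z$ and $\sigma\in T_z$, introduce an unknown $w(z,\sigma)$ in this ring. Define $z(t)$ by interpolating the following $e+1$ values, where levels refer to the schedule at $\sigma$.

| Link $z$ | Value at $0$ | Value at $\sigma\in T_z$ |
|---|---|---|
| $f_{rj}$ | $\theta_z$ | $\omega^{\lambda(j)-\lambda(r)}\,w(z,\sigma)$ |
| $g_{ir}$ | $\theta_z$ | $\omega^{\lambda(i)-\lambda(r)}\,w(z,\sigma)$ |
| $h_{ij}$ | $\omega^{\ell+1}\theta_z$ | $\omega^{\ell+2}\,w(z,\sigma)$ |

The values at $0$ are algebraically independent. Set $a_r(\sigma)=\omega^{\lambda(r)}$ at scheduled points and $a_r(\sigma)=0$ at idle points.

For $\sigma\notin T_z$ put
$$\mu(z,\sigma)=\theta_z\prod_{\sigma'\in T_z}(1-\sigma/\sigma')\ne0.$$
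In each row of the table, the last entry carries a higher power of $\omega$ than the value at $0$. So for $\sigma\notin T_z$,
$$
z(\sigma)=\mu(z,\sigma)+O(\omega)\ \ \text{for types }f,g,\qquad
z(\sigma)=\omega^{\ell+1}\big(\mu(z,\sigma)+O(\omega)\big)\ \ \text{for type }h.
$$
Here $O(\omega)$ denotes $\omega$ times a polynomial in $\omega$ and the unknowns.

*Step 3: leading terms.* The system (5) has as many equations as unknowns. We divide each equation by a power of $\omega$ and reduce modulo $\omega$.

First let $\sigma$ be a scheduled point with $a=\lambda(i)<b=\lambda(j)$. The term of relay $r_l$ carries the power
$$l+(a-l)^++(b-l)^+$$
of $\omega$. This equals $b$ for $a\le l\le b$ and is larger otherwise. The term $h_{ij}(\sigma)$ carries the power $\ell+1\ge b$. Dividing by $\omega^b$ and reducing gives
$$
\sum_{l=a}^{b-1}\mu(g_{i r_l},\sigma)\,w(f_{r_lj},\sigma)+\kappa=0. \tag{6}
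$$
The constant $\kappa$ is $\mu(g_{ir_b},\sigma)\mu(f_{r_bj},\sigma)$ if $b\le\ell$, and $\mu(h_{ij},\sigma)$ if $b=\ell+1$.

Fix $\sigma$ and $j$, and let $i=i_a$ for $a=1,\dots,b-1$. The equations (6) then form a triangular linear system with nonzero diagonal in the unknowns $w(f_{r_lj},\sigma)$, $l<b$. In the same way, the pairs with $\lambda(j)<\lambda(i)$ give nonsingular triangular systems for the unknowns of type $g$.

Next let $\lambda(i)=\lambda(j)=\ell+1$. The term of relay $r_l$ carries the power $2\ell+2-l$. Dividing by $\omega^{\ell+2}$ and reducing gives
$$
w(h_{ij},\sigma)+w(g_{ir_\ell},\sigma)\,w(f_{r_\ell j},\sigma)=0.
$$
At an idle point, the same division gives $w(h_{ij},\sigma)=0$.

*Step 4: lifting.* The reduced system has a solution: solve first for the unknowns of types $f$ and $g$, then for those of type $h$. Its Jacobian is block triangular with nonsingular diagonal blocks. By Hensel's lemma (the formal implicit function theorem), a solution modulo $\omega$ with invertible Jacobian lifts to an exact solution in $\mathbb Q(\theta)[[\omega]]$. The fraction field of this ring is the required field. ∎

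*Proof of Lemma 4.* Let $N=m+e$ and adjoin indeterminates $\tau_1,\dots,\tau_N$. State $p$ gives link $z$ the value $z(\tau_p)$. A polynomial relation over $\mathbb Q$ among these values would hold identically in $t$, and hence at $t=0$. So each state is generic.

Identify $\mathbb K^N$ with the polynomials of degree less than $N$, through their values at $\tau_1,\dots,\tau_N$. A link $z$ then acts on a polynomial of degree less than $m$ as multiplication by $z(t)$, because the product has degree less than $N$.

**Sources.** Let $\mathcal V$ be the polynomials of degree less than $m$.

**Relays.** Let $\mathbf A_r$ map a polynomial $y$ to the polynomial of degree less than $m$ that takes the values $a_r(\sigma)y(\sigma)$ at $\sigma=1,\dots,m$.

**Destinations.** Let $\mathcal U$ be spanned by the functionals $y\mapsto y(\sigma)$, $\sigma=1,\dots,m$. For $v\in\mathcal V$ and $i\neq j$, the value of $\mathbf E_{ij}v$ at $\sigma$ is $v(\sigma)$ times the left side of (5). This proves (D1).

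For (D2), take $S=\{1,\dots,m\}$. An element of $\mathcal V$ is determined by its values at $\tau_1,\dots,\tau_m$. An element of $\mathcal U$ whose coordinates in $S$ vanish is a combination of evaluations at $1,\dots,m$, and also a combination of evaluations at $\tau_{m+1},\dots,\tau_N$. Evaluations at these $N$ distinct points are linearly independent, so that element is zero.

The loss is $e/(m+e)=(K-1)/(2(K-1+\ell))$. ∎

Applying Lemma 3 to this design $c$ times gives a design with $L$ relays whose ratio $m/N$ equals (3).

## 5. Constant channel case

The following proposition completes the proof of Theorem 1.

**Proposition 1.** *If an $(N,m)$ design with $L$ relays exists, then for almost all channels (1), every user can simultaneously achieve $m/N$ DoF with memoryless relays.*

We will represent the signals of all $N$ states by the coefficients of one polynomial in the true channel gains. This polynomial is sent in a single channel use.

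### 5.1 A covering lemma

All dimensions in this section are over $\mathbb Q$. Let $\mathcal P_\delta$ be the space of polynomials over $\mathbb Q$ in $\nu$ variables that have degree less than $\delta$ in each variable. Its dimension is $\delta^\nu$.

**Lemma 6.** *Let $\vartheta\in\mathbb K^\nu$ have algebraically independent entries. Let $\mathcal F,\mathcal F^+\subset\mathbb K$ be finite-dimensional $\mathbb Q$-subspaces with $\mathcal F\cdot\mathcal P_\delta(\vartheta)\subset\mathcal F^+$. Then there are $b_1,\dots,b_q\in\mathbb K$ with*
$$
\mathcal F\subset\sum_{l=1}^q b_l\,\mathcal P_\delta(\vartheta),\qquad
q\le\frac{\dim\mathcal F^+}{\delta^\nu}+\dim\mathcal F^+-\dim\mathcal F.
$$

*Proof.* Choose a basis of the $\mathbb Q(\vartheta)$-span of $\mathcal F$. Rescale it so that all elements of $\mathcal F$ have coordinates in the polynomial ring $\mathbb Q[\vartheta]$. Order the terms of such coordinate vectors first by position and then lexicographically by exponent. By Gaussian elimination, the nonzero elements of $\mathcal F$ have exactly $\dim\mathcal F$ distinct leading monomials, counted with their positions.

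Some residue class of exponent vectors modulo $\delta$ contains $q_0\ge\delta^{-\nu}\dim\mathcal F$ of these monomials. Choose $b_1,\dots,b_{q_0}\in\mathcal F$ that have them as leading monomials. The products $b_l\vartheta^\beta$, with $\beta\in\{0,\dots,\delta-1\}^\nu$, have distinct leading monomials. They therefore span a subspace $\mathcal T\subset\mathcal F^+$ with
$$\dim\mathcal F\le\dim\mathcal T=q_0\delta^\nu\le\dim\mathcal F^+.$$

Append to the list a basis of a complement of $\mathcal T$ in $\mathcal F^+$. This adds at most $\dim\mathcal F^+-\dim\mathcal F$ elements. Since $1\in\mathcal P_\delta$, the resulting sum contains $\mathcal F^+$, and hence $\mathcal F$. ∎

### 5.2 Proof of Proposition 1

Complete the design by Lemma 1, and let $\vartheta(p)\in\mathbb K^\nu$ be the gain vector of state $p$. Consider the finite set consisting of $1$ and all entries of the $\vartheta(p)$, of $\mathbf V$ and of the $\mathbf A_r$. Let $\mathcal F_k$ be the $\mathbb Q$-span of the products of $k$ elements of this set. These spaces increase with $k$, and their dimensions grow at most polynomially. So for every fixed $k'$,
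$$\inf_k\ \dim\mathcal F_{k+k'}/\dim\mathcal F_k=1.$$

Fix $\delta\ge1$ and $\eta>0$. Apply Lemma 6 to each state, with $\mathcal F=\mathcal F_{k+3}$ and $\mathcal F^+=\mathcal F_{k+3+\nu\delta}$. For a suitable $k$, after padding the lists with zeros to a common length $q$, we obtain
$$
\mathcal F_{k+3}\subset\sum_{l=1}^q b_{p,l}\,\mathcal P_\delta(\vartheta(p))\quad\text{for all }p,
\qquad q\le(1+\eta)\,\delta^{-\nu}\dim\mathcal F_k. \tag{7}
$$

Now let $\theta$ denote the vector of gains in (1), treated for the moment as variables, and let $\xi$ be one more variable. Define
$$
\mathcal S_\delta=\Big\{\pi=\sum_{p=1}^N\sum_{l=1}^q\xi^{(p-1)q+l-1}\pi_{p,l}(\theta):\ \pi_{p,l}\in\mathcal P_\delta\Big\},
$$
and define $\mathcal S_{\delta+1}$ in the same way with the same $q$. If all nodes transmit elements of $\mathcal S_\delta$, then all noiseless received signals lie in $\mathcal S_{\delta+1}$. This space has dimension $M=Nq(\delta+1)^\nu$.

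Define the $\mathbb Q$-linear map $\Phi:\mathcal S_{\delta+1}\to\mathbb K^N$ by
$$
\Phi(\pi)_p=\sum_{l=1}^q b_{p,l}\,\pi_{p,l}(\vartheta(p)).
$$
It turns each true gain into the corresponding gain of the design. That is, for $\pi\in\mathcal S_\delta$,
$$
\Phi(h_{ij}\pi)=\mathbf H_{ij}\Phi(\pi),\quad
\Phi(g_{ir}\pi)=\mathbf G_{ir}\Phi(\pi),\quad
\Phi(f_{rj}\pi)=\mathbf F_{rj}\Phi(\pi). \tag{8}
$$
By (7), there is a $\mathbb Q$-linear map $\Psi:(\mathcal F_{k+3})^N\to\mathcal S_\delta$ with $\Phi\Psi=\mathrm{id}$.

#### Sources

Source $j$ has data $\mathbf s^{[j]}\in(\mathcal F_k)^m$ and forms the polynomial $x_j=\Psi(\mathbf V\mathbf s^{[j]})$.

#### Relays

Relay $r$ receives $y_r^{[R]}=\sum_jf_{rj}x_j$. By (8),
$$\mathbf A_r\Phi(y_r^{[R]})=\sum_j\mathbf A_r\mathbf F_{rj}\mathbf V\mathbf s^{[j]}\in(\mathcal F_{k+3})^N.$$
The relay forms $x_r^{[R]}=\Psi\big(\mathbf A_r\Phi(y_r^{[R]})\big)$.

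#### Destinations

By (8), $\Phi(y_i)=\sum_j\mathbf E_{ij}\mathbf V\mathbf s^{[j]}$. By (4), destination $i$ recovers $\mathbf s^{[i]}=\mathbf B_i\Phi(y_i)$.

#### Power and noise

We use the theorem of Kleinbock and Margulis [19] in the following form. Suppose that $1,\phi_1,\dots,\phi_{M-1}$ are linearly independent real polynomials in several variables. Then at almost every point, for every $\gamma>0$, there is $\kappa>0$ such that
$$
\Big|u_0+\sum_{l=1}^{M-1}u_l\phi_l\Big|\ge\kappa\,\|\mathbf u\|_\infty^{-(M-1)-\gamma}
\qquad\text{for all }\mathbf u\in\mathbb Z^M\setminus\{0\}. \tag{9}
$$
Apply this to the $M$ monomials spanning $\mathcal S_{\delta+1}$. By Fubini's theorem, for almost every real $\theta$ we can fix a real $\xi$ for which (9) holds.

Every polynomial in the scheme is a $\mathbb Q$-linear function of the data. Choose a basis of $(\mathcal F_k)^m$, scaled so that integer data coordinates give integer coefficients in all these polynomials. Draw the $m\dim\mathcal F_k$ data coordinates of each source independently and uniformly from $\{-Q,\dots,Q\}$. All coefficients are then $O(Q)$, with constants independent of $P$ and $Q$.

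A node that has formed the polynomial $\pi$ transmits the real number $\rho\,\pi(\theta,\xi)$. Here $\rho=\rho_0\sqrt P/Q$ is common to all nodes, and the constant $\rho_0$ is small enough to meet the power constraints.

Each relay and destination rounds its observation to the nearest of its possible noiseless values. By (9), distinct received polynomials give values separated by at least a constant times $\sqrt P\,Q^{-M-\gamma}$. Take
$$Q=\big\lfloor P^{1/(2(M+2\gamma))}\big\rfloor.$$
The separation then tends to infinity with $P$. So, with probability tending to one, all relays identify their polynomials correctly, and then so do all destinations. A relay uses only its current observation, and it meets its power constraint even after an error.

The resulting channel from $\mathbf s^{[i]}$ to its estimate is memoryless. Independent random outer codes and Fano's inequality give each user the rate $(1-o(1))\,m\dim\mathcal F_k\,\log(2Q+1)$. Letting $\gamma\to0$ and using (7), each user achieves
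$$
\frac{m\dim\mathcal F_k}{M}\ge\frac mN\cdot\frac1{1+\eta}\Big(\frac{\delta}{\delta+1}\Big)^\nu
$$
DoF. Finally, let $\delta\to\infty$ and $\eta\to0$ along a sequence. Only countably many null sets of channels are excluded. This proves Proposition 1 and Theorem 1. ∎

**Remark 1.** Theorem 1 also holds with *linear* relays in the frequency-selective model of [9]. There the gains are independent and continuously distributed, and a relay may process arbitrarily many subcarriers together. Use $M$ subcarriers and choose an independent Gaussian value of $\xi$ for each. Evaluation of the $M$ monomials on these subcarriers is almost surely invertible. Every node can then recover its received polynomial linearly, up to noise whose variance does not depend on $P$. All other operations above are linear and extend to real or complex coefficients.

## 6. Outer bound

**Theorem 2.** *For almost all channels, $d_\Sigma\le\min\{K,(K+L)/2\}$. This holds even if $\mathbf x^{[R]}$ is an arbitrary function of the entire received blocks of all relays.*

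*Proof.* Each destination has one antenna, so $d_\Sigma\le K$. Assume $L\le K$ and $P\geq 1$. Consider reliable codes of length $T$ and sum rate $R$. Let $W$ be the tuple of messages, and let signal symbols denote whole blocks. Constants in $O(\cdot)$ depend only on the channel, and $o(T)$ refers to $T\to\infty$ at fixed $P$.

*A second copy of the messages.* Given $\mathbf y^{[R]}$, draw $W'$ from the conditional law of $W$, independently of everything else. Let $\mathbf x'$ be its codewords. With fresh noise $\mathbf n'$, set
$$
\mathbf y'=H\mathbf x'+G\mathbf x^{[R]}+\mathbf n',\qquad
\mathbf n'^{[R]}=\mathbf y^{[R]}-F\mathbf x'.
$$
The triple $(W',\mathbf y^{[R]},\mathbf y')$ has the same law as $(W,\mathbf y^{[R]},\mathbf y)$. So the decoders work in the second copy, and $\mathbf n'^{[R]}$ is standard Gaussian. The two copies share the same relay output. By data processing,
$$
\mathsf H(W,W')\ge2TR-I(W;\mathbf y^{[R]})\ge2TR-\tfrac{LT}{2}\log P-O(T). \tag{10}
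$$

*Recovering both copies from $K$ outputs.* Split the users into sets $\mathcal A$ and $\mathcal B$ of sizes $\lceil K/2\rceil$ and $\lfloor K/2\rfloor$. Let $Z=(\mathbf y_{\mathcal A},\mathbf y'_{\mathcal B},W_{\mathcal A},W'_{\mathcal B})$. The Gaussian entropy bound and Fano's inequality give
$$
I(W,W';Z)\le\tfrac{KT}{2}\log P+O(T)+o(T). \tag{11}
$$
From $Z$ we can compute the left side of
$$
\begin{bmatrix}
\mathbf y_{\mathcal A}-H_{\mathcal{AA}}\mathbf x_{\mathcal A}\\
\mathbf y'_{\mathcal B}-H_{\mathcal{BB}}\mathbf x'_{\mathcal B}\\
F_{\mathcal B}\mathbf x'_{\mathcal B}-F_{\mathcal A}\mathbf x_{\mathcal A}
\end{bmatrix}
=
\begin{bmatrix}
0&H_{\mathcal{AB}}&G_{\mathcal A}\\
H_{\mathcal{BA}}&0&G_{\mathcal B}\\
-F_{\mathcal A}&F_{\mathcal B}&0
\end{bmatrix}
\begin{bmatrix}\mathbf x'_{\mathcal A}\\ \mathbf x_{\mathcal B}\\ \mathbf x^{[R]}\end{bmatrix}
+
\begin{bmatrix}\mathbf n_{\mathcal A}\\ \mathbf n'_{\mathcal B}\\ \mathbf n^{[R]}-\mathbf n'^{[R]}\end{bmatrix}.
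$$

The square matrix is almost surely invertible. Its entries outside the diagonal blocks are distinct variables, up to sign. Since $1\le L\le K$, the largest diagonal block has size $b\le(K+L)/2$. The cyclic shift by $b$ therefore moves every index out of its own block. It contributes a monomial to the determinant that no other permutation can cancel.

Inverting the matrix gives estimates of all remaining inputs, and hence of $(\mathbf y_{\mathcal B},\mathbf y'_{\mathcal A})$. The errors are fixed linear combinations of unit variance noises, so their variances are bounded independently of $P$. Thus $\mathsf h(\mathbf y_{\mathcal B},\mathbf y'_{\mathcal A}\mid Z)\le O(T)$. Conditioning further on $(W,W',\mathbf y^{[R]})$ leaves only the independent noises $(\mathbf n_{\mathcal B},\mathbf n'_{\mathcal A})$. Therefore
$$
I(W,W';\mathbf y_{\mathcal B},\mathbf y'_{\mathcal A}\mid Z)\le O(T). \tag{12}
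$$

Fano's inequality also gives $\mathsf H(W,W'\mid\mathbf y,\mathbf y')=o(T)$. Together with (11) and (12), this yields $\mathsf H(W,W')\le\frac{KT}2\log P+O(T)+o(T)$. Comparing with (10) gives $2R\le\frac{K+L}{2}\log P+O(1)$. ∎

**Corollary 1.** *The following hold for almost all channels.*

1. *For $0<\varepsilon<1/2$, the least number $L_\varepsilon$ of relays that gives $d_\Sigma\ge(1-\varepsilon)K$ satisfies*
$$(1-2\varepsilon)K\le L_\varepsilon\le\Big\lceil(K-1)\log_2\frac1{2\varepsilon}\Big\rceil.$$
2. *For $1\le L\le K-1$,*
$$\frac{K+L}{2}-\frac{L(L-1)}{2(K+L-1)}\le d_\Sigma\le\frac{K+L}{2}.$$
3. *For all $K$ and $L$,*
$$\tfrac14\min\{K,L\}\le d_\Sigma-\tfrac K2\le\tfrac12\min\{K,L\}.$$

*Proof.* Item 1 follows directly from the two theorems. For $L\le K-1$, formula (3) with $c=0$ gives $d_\Sigma\ge\frac K2+\frac{KL}{2(K+L-1)}$. This is the lower bound in item 2, and it is at least $\frac K2+\frac L4$. For $L\ge K-1$, formula (3) gives $d_\Sigma\ge3K/4$. The upper bounds are Theorem 2. ∎

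## 7. Conclusion

We studied the $K$ user interference channel with $L$ separate instantaneous relays. The number of relays needed for any fixed DoF per user strictly between $1/2$ and $1$ grows linearly in $K$. The relays need no memory and exchange no signals.

### *Observations*

1. With $\lceil(K-1)\log_2K\rceil$ relays, the whole network is within half a DoF of the interference-free value. For $K=100$, Theorem 1 gives more than $99$ DoF with $594$ relays. Neutralizing all cross links by amplify-and-forward uses $9900$.
2. When $L=o(K)$, the gain from relaying is $(1-o(1))L/2$. Theorem 2 also covers joint processing, so in this range cooperation among the relays has no first-order value.
3. The bounds meet at $L=1$. In particular, the value $3/2$ achieved in [1] for two single antenna users is optimal, with or without relay memory.
4. As with other asymptotic alignment results, the scheme relies on exact channel knowledge and very high SNR. We make no claim about moderate SNR.

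The exact DoF for general $K$ and $L$ is not determined here. The inner bound is not always tight, since $K(K-1)$ relays achieve exactly $K$. Nor do we prove that the factor $\log(1/\varepsilon)$ in Corollary 1 is necessary. It would be interesting to know whether some fixed number of relays per user already gives $K-o(K)$ DoF.
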